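\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\dC}{\mathbb C}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dE}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathrm e}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cx}{\operatorname{cx}}

\begin{document}

\title{Invariant orders and optimal logarithmic regularity\\ of spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
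\maketitle

\begin{abstract}
We prove that the spectral measure of every non-scalar self-adjoint element of the group algebra of a left-orderable group is log-H\"older continuous. On an arbitrary group, it suffices that the support has a unique maximum for some invariant total preorder, and the coefficients may be random. This extends and sharpens a theorem of Bordenave, in which the preorder comes from a homomorphism to $\dZ$. We show that, already under Bordenave's hypothesis, our constant and the logarithmic rate are optimal. The example proves a conjecture of Grabowski. For an arbitrary self-adjoint matrix over the complex group algebra of a virtually locally indicable group, we prove log-H\"older continuity away from finitely many energies, and integrability of the logarithm against the continuous part at every energy. In particular, all complex matrices over such groups are of determinant class.
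\end{abstract}

\section{Introduction}

This paper deals with the spectral measure $\mu$ of a finite-range self-adjoint operator on a Cayley graph, or more generally on a unimodular graph. Bordenave \cite{B}, refining the monotone labelling method of \cite{BSV}, recently extended the Craig--Simon estimate
\begin{equation}\label{eq:CS}
\mu(I)=O\left(\frac1{\ln(1/|I|)}\right)
\end{equation}
for short intervals $I$ from $\dZ^d$ to other groups $\Gamma$. His hypothesis is that some homomorphism $\Gamma\to\dZ$ attains its maximum on the support of the operator at a single element. This restricts the group, and it restricts the operator even when the group is free. We remove the hypothesis for scalar operators on left-orderable groups. Up to finitely many exceptional energies, we also remove it for matrix-valued operators on virtually locally indicable groups. Finally, we determine how far \eqref{eq:CS} can be improved.

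As in the work of Craig and Simon \cite{CS}, regularity will follow from lower bounds on the logarithmic potential
$$
U_\mu(z)=\int\ln|z-\lambda|\,d\mu(\lambda),\qquad z\in\dC .
$$

\paragraph{Elements of the group algebra.}
Let $\Gamma$ be a finitely generated group with unit $\ee$. We identify $p=\sum_g p_g g\in\dC[\Gamma]$ with the operator $pf(x)=\sum_g p_g f(g^{-1}x)$ on $\ell^2(\Gamma)$. When $p=p^*$, we write $\mu_p$ for its spectral measure at $\delta_\ee$.

A \emph{total preorder} is a transitive relation $\preceq$ for which any two elements are comparable. We write $x\prec y$ when $y\preceq x$ fails. A preorder on $\Gamma$ is \emph{right-invariant} if $x\preceq y$ implies $xh\preceq yh$ for all $h$.

\begin{definition}
An element $a$ of a finite set $S\subset\Gamma$ is \emph{leading} if, for some right-invariant total preorder on $\Gamma$, we have $\ee\prec a$ and $g\prec a$ for all $g\in S\setminus\{a\}$.
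\end{definition}

In \cite{B}, the pair $(\Gamma,S)$ is called \emph{$(a,k)$-indicable}, for $k\ge1$, if there is a homomorphism $\phi:\Gamma\to\dZ$ with $k=\phi(a)>\phi(g)$ for all $g\in S\setminus\{a\}$. Comparing the values of $\phi$ then shows that $a$ is leading. If $\Gamma$ is left-orderable, then it also has a right-invariant total order, so \emph{every} finite symmetric set $S\not\subset\{\ee\}$ has a leading element.

\begin{theorem}\label{th:G}
Let $p=p^*\in\dC[\Gamma]$ and $K=\|p\|_\op$. Assume that the support of $p$ has a leading element $a$, as is always the case if $\Gamma$ is left-orderable and $p$ is not a scalar. Then $U_{\mu_p}(z)\ge\ln|p_a|$ for all $z\in\dC$. For every interval $I\subset[-K,K]$,
\begin{equation}\label{eq:main}
\mu_p(I)\le\frac{\ln(2K/|p_a|)}{\ln(4K/|I|)} .
\end{equation}
Moreover, $\mu_p([\lambda-\epsilon,\lambda+\epsilon])=o(1/\ln(1/\epsilon))$ as $\epsilon\to0$, for every real $\lambda$.
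\end{theorem}

For $(a,k)$-indicable supports, \cite[Theorem 1]{B} gives the bound $2k\ln(3K/|p_a|)/(\ln(2\sqrt2|p_a|/|I|))_+$. Thus \eqref{eq:main} gains at least a factor $2k$ in that case. Theorem \ref{th:G} also covers arbitrary supports in surface groups, braid groups, right-angled Artin groups and Thompson's group $F$. It applies as well to groups with no homomorphism onto $\dZ$, such as the simple left-orderable groups of \cite{HL}. For left-orderable groups, the absence of atoms is due to Linnell \cite{Li}.

The lower bound quoted in \cite{B} is $\mu_p((-\epsilon,\epsilon))\sim C/(\ln\epsilon)^2$, from an example of Kotowski and Vir\'ag \cite{KV}. Our second result closes the gap between the two exponents.

\begin{theorem}\label{th:sharp}
Both statements below hold with $\Gamma$ finitely generated, $p=p^*\in\dZ[\Gamma]$, and $(\Gamma,\operatorname{supp}p)$ an $(a,2)$-indicable pair with $p_a=1$.
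\begin{enumerate}[(i)]
\item For every $\theta<1$, there are $\Gamma$, $p$ and $I$ such that $\mu_p(I)$ exceeds $\theta$ times the right-hand side of \eqref{eq:main}.
\item For every positive function $\psi$ with $\lim_{\epsilon\to0}\psi(\epsilon)=0$, there are $\Gamma$, $p$ and a sequence $\epsilon_k\to0$ such that
$$
\mu_p((0,\epsilon_k))>\frac{\psi(\epsilon_k)}{\ln(1/\epsilon_k)} .
$$
\end{enumerate}
\end{theorem}

With no condition on the support, Grabowski \cite{Gr} proved (ii) for $\psi(\epsilon)=|\ln\epsilon|^{-\delta}$ and conjectured it for all continuous computable $\psi$ \cite[Conjecture 3]{Gr}. Theorem \ref{th:sharp} proves that conjecture. For limit-periodic Schr\"odinger operators on $\dZ$, where the potential can be designed freely, the optimality of \eqref{eq:CS} is known \cite{GK}.

\paragraph{Random coefficients.}
Let $S\subset\Gamma$ be finite and symmetric. Let $(p_g(x))_{g\in S,x\in\Gamma}$ be a random array of complex $d\times d$ matrices which is \emph{right-invariant}: it has the same law as $(p_g(xy))_{g,x}$ for each $y\in\Gamma$. It defines an operator on $\dC^d\otimes\ell^2(\Gamma)$ by
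$$
Pf(x)=\sum_{g\in S}p_g(x)f(g^{-1}x).
$$
When $P$ is bounded and self-adjoint, its \emph{density of states} $\mu_P$ is the expected spectral measure at $\delta_i\otimes\delta_\ee$, with $i$ uniform in $\{1,\dots,d\}$.

\begin{theorem}\label{th:GI}
Assume that almost surely $P=P^*$ and $\|P\|_\op\le K$, and that $S$ has a leading element $a$. Assume also that
$$
p_*=\exp\Big(\frac1d\,\dE\ln|\det p_a(\ee)|\Big)>0 .
$$
Then all conclusions of Theorem \ref{th:G} hold for $\mu_P$, with $p_*$ in place of $|p_a|$.
\end{theorem}

Compared with \cite[Theorem 2]{B}, the almost sure lower bound on the leading weight is replaced by integrability of its logarithm. In particular, \eqref{eq:CS} holds for the Anderson model with any bounded stationary potential on any Cayley graph of a non-trivial left-orderable group.

\paragraph{Quasi-transitive operators.}
Now let $P=\sum_g p_g\otimes g\in M_d(\dC[\Gamma])$ be deterministic. All the matrices $p_g$ may be singular, and $P$ may have eigenvalues. Theorem 3 of \cite{B} considers a particular block structure, with a logarithmic exponent below $1/2$ for the continuous part. The next result assumes nothing about the support or the coefficients. Recall that a group is \emph{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\dZ$.

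\begin{theorem}\label{th:QI}
Assume that $\Gamma$ has a locally indicable subgroup of finite index $m$. Let $P=P^*\in M_d(\dC[\Gamma])$ be non-zero, let $K=\|P\|_\op$, and let $\mu_P^c$ be the continuous part of $\mu_P$.
\begin{enumerate}[(i)]
\item There is a non-zero polynomial $Q$ such that $U_{\mu_P}\ge\ln|Q|$ on $[-K,K]$. For every interval $I\subset[-K,K]$ whose center $\lambda$ is not a root of $Q$,
$$
\mu_P(I)\le\frac{\ln(2K/|Q(\lambda)|)}{\ln(4K/|I|)} .
$$
\item For every real $\lambda$, the number $md\,\mu_P(\{\lambda\})$ is an integer, and
$$
\int_{x\ne\lambda}\ln|x-\lambda|\,d\mu_P(x)>-\infty .
$$
In particular, $\mu_P^c([\lambda-\epsilon,\lambda+\epsilon])=o(1/\ln(1/\epsilon))$.
\item There is a constant $C$ such that $\mu_P^c(I)\le C(\ln(1/|I|))^{-1/2}$ for all intervals with $|I|\le1/2$.
\end{enumerate}
\end{theorem}

The theorem applies to polycyclic groups, right-angled Artin groups, braid groups, torsion-free one-relator groups and Thompson's group $F$. Some assumption on $\Gamma$ is needed, since the lamplighter group has operators with infinitely many eigenvalues \cite{GZ}. Applied to $A^*A$, statement (ii) says that every matrix $A$ over $\dC[\Gamma]$ is of determinant class.

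The integrality in (ii) is the theorem of Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JL}, which our argument reproves. The estimates are the new part. For sofic groups and rational coefficients, determinant class is known \cite{ES}, and Thom \cite{Th} obtained a bound with exponent $1/2$ around every real energy. These results rest on arithmetic. For general real or complex coefficients little was known beyond virtually free and virtually abelian groups; see \cite[Remarks 4]{Gr}.

\paragraph{Proof overview.}
If $a$ is leading, then $(P-z)a^{-1}$ is triangular for the preorder, and its diagonal does not depend on $z$. The Jensen inequality of Arveson and Labuschagne bounds the determinant of a triangular operator from below by that of its diagonal. Theorems \ref{th:G} and \ref{th:GI} are short consequences of this. The same theory was applied to invariant random orders by Austin \cite{Au}, to obtain Szeg\H o-type formulas.

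For Theorem \ref{th:QI}, we perform Gaussian elimination on $P-z$. Each pivot is a rational expression in $z$ and in group elements. We prove that such an expression either vanishes or has determinant bounded below by the modulus of a non-zero polynomial in $z$. The proof is an induction on the complexity of the expression, an idea taken from \cite{DHS,JL}, combined with Jensen's inequality for linear pencils.

For Theorem \ref{th:sharp}, we use an element of a finite Heisenberg group algebra which has long Jordan chains. Its nilpotence was observed by Boschheidgen and used by Kammeyer to disprove determinant approximation; see \cite{Ka}. We build one operator that simulates infinitely many such elements.

\paragraph{Some perspectives.}
We do not know whether \eqref{eq:CS} holds for all non-scalar self-adjoint elements over all torsion-free groups. This would imply the zero divisor conjecture over $\dC$. Nor do we know whether Theorem \ref{th:QI} extends to left-orderable groups, which would give the strong Atiyah conjecture for them. The exponent $1/2$ in Theorem \ref{th:QI}(iii) comes only from intervals that approach a root of $Q$, and it may not be optimal. Finally, the groups in Theorem \ref{th:sharp} have torsion, so a better rate for deterministic operators on left-orderable groups is not excluded.

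\paragraph{Organization of the paper.}
Section \ref{sec:unimod} collects the framework and the results that we quote. Section \ref{sec:tools} develops the two tools, Theorems \ref{th:label} and \ref{th:div}. Section \ref{sec:appl} contains the proofs of Theorems \ref{th:G}--\ref{th:QI}.

\section{Unimodular graphs and determinants}\label{sec:unimod}

\paragraph{Local operators.}
Let $(G,o)$ be a random rooted connected marked graph, with degrees bounded by a deterministic constant. A function of $(G,x,y)$ is \emph{invariant} if it is measurable and unchanged by isomorphisms of marked graphs. We assume that $(G,o)$ is \emph{unimodular}, that is,
$$
\dE\sum_x f(G,o,x)=\dE\sum_x f(G,x,o)
$$
for all invariant $f\ge0$. A \emph{local operator} is a bounded invariant kernel $T(x,y)$ which vanishes when the distance from $x$ to $y$ exceeds some deterministic constant. Local operators form a $*$-algebra. Its weak closure is a von Neumann algebra $\cM$ of random operators, with faithful normal tracial state $\tau(T)=\dE\,T(o,o)$; see \cite[Section 5]{AL} and \cite[Section 2]{B}. For $T=T^*$, we write $\mu_T$ for the spectral distribution of $T$ under $\tau$.

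\begin{example}\label{ex:cayley}
In the setting of Theorem \ref{th:GI}, take the vertex set $\{1,\dots,d\}\times\Gamma$. Join $(i,x)$ to $(j,gx)$ for all $i,j$ and all $g$ in a finite symmetric generating set containing $S\cup\{\ee\}$. Mark this edge by $(i,j,g)$ and by the corresponding entry of $P$. With the root $(i,\ee)$, for $i$ uniform, this graph is unimodular. Both $P$ and the elements of $\Gamma$ are local operators, and $\mu_P$ is the density of states. For constant coefficients, $\cM=M_d(\cL(\Gamma))$, where $\cL(\Gamma)$ is the group von Neumann algebra.
\end{example}

In the rest of this section, $\cM$ is any von Neumann algebra with a faithful normal tracial state $\tau$. Matrix algebras over $\cM$ carry the normalized trace. Projections satisfy $\tau(E\wedge F)\ge\tau(E)+\tau(F)-1$. Taking for $E$ the spectral projection of $|T|$ on $(\epsilon,\infty)$, we get for every projection $F$
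\begin{equation}\label{eq:minmax}
\|TF\|_\op\le\epsilon\quad\Longrightarrow\quad\mu_{|T|}([0,\epsilon])\ge\tau(F).
\end{equation}

\paragraph{Determinants.}
The closed densely defined operators affiliated with $\cM$ form a $*$-algebra in which every injective element is invertible. For such an operator, put $\|X\|_{\log}=\tau(\ln(1+|X|))$. By \cite[Section 4]{DSZ},
\begin{equation}\label{eq:lognorm}
\|X^*\|_{\log}=\|X\|_{\log},\qquad
\max\big(\|X+Y\|_{\log},\|XY\|_{\log}\big)\le\|X\|_{\log}+\|Y\|_{\log}.
\end{equation}
Hence $\cM^{\log}=\{X:\|X\|_{\log}<\infty\}$ is a $*$-algebra. The \emph{Fuglede--Kadison determinant}
$$
\Delta(X)=\exp\int_{[0,\infty)}\ln s\,d\mu_{|X|}(s)\in[0,\infty)
$$
is multiplicative on $\cM^{\log}$ \cite[Section 2]{HS}. If $\Delta(X)>0$, then $X$ is injective, and $\ln(1+1/s)=\ln(1+s)-\ln s$ gives
\begin{equation}\label{eq:inv}
\|X^{-1}\|_{\log}=\|X\|_{\log}-\ln\Delta(X).
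\end{equation}
For $T=T^*\in\cM$, we have $\ln\Delta(T-z)=U_{\mu_T}(z)$.

\paragraph{Jensen's inequality.}
Let $\cA\subset\cM$ be a weak-$*$ closed unital subalgebra, and let $\Phi$ be the trace-preserving conditional expectation onto $\cA\cap\cA^*$. Assume that $\Phi$ is multiplicative on $\cA$ and that $\cA+\cA^*$ is weak-$*$ dense in $\cM$. Then $\cA$ is a finite subdiagonal algebra in the sense of Arveson \cite{Ar}, and it is maximal by \cite{Ex}. Labuschagne \cite{La} proved that in this situation
\begin{equation}\label{eq:jensen}
\Delta(T)\ge\Delta(\Phi(T))\qquad\text{for all }T\in\cA .
\end{equation}

\paragraph{From potentials to regularity.}
Let $\mu$ be a probability measure on $[-K,K]$, and let $I\subset[-K,K]$ be an interval with center $\lambda$. Since $\ln(2K/|x-\lambda|)\ge0$ on $[-K,K]$,
\begin{equation}\label{eq:pot}
\mu(I)\ln\frac{4K}{|I|}\le\int_I\ln\frac{2K}{|x-\lambda|}\,d\mu(x)\le\ln(2K)-U_\mu(\lambda).
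\end{equation}
Also, by dominated convergence, for any real $\lambda$,
\begin{equation}\label{eq:littleo}
\int_{x\ne\lambda}\ln|x-\lambda|\,d\mu(x)>-\infty\quad\Longrightarrow\quad
\lim_{\epsilon\to0}\ \mu(\{x:0<|x-\lambda|\le\epsilon\})\ln\frac1\epsilon=0 .
\end{equation}

\section{Ordered labelling and rational operators}\label{sec:tools}

\paragraph{Triangular operators.}
Let $(G,o)$ be unimodular. Let $\preceq$ be a total preorder on the vertices whose indicator function is invariant. Call $T\in\cM$ \emph{triangular} if almost surely $T(x,y)=0$ unless $x\preceq y$. The \emph{diagonal part} of $T$ is $\Phi(T)=\sum_C1_CT1_C$, where $C$ runs over the equivalence classes of the preorder.

\begin{lemma}\label{le:tri}
If $T\in\cM$ is triangular, then $\Delta(T)\ge\Delta(\Phi(T))$.
\end{lemma}

\begin{proof}
By transitivity, the triangular operators form a unital algebra $\cA$. It is weak-$*$ closed, being defined by the vanishing of matrix entries. The map $\Phi$ is normal and preserves locality and the trace. It is the conditional expectation onto the block-diagonal algebra $\cA\cap\cA^*$. If $x\preceq w\preceq y$ and $x,y$ are equivalent, then $w$ is equivalent to both. Hence $\Phi$ is multiplicative on $\cA$. Finally, a local kernel is the sum of its restrictions to $\{x\preceq y\}$ and $\{y\prec x\}$, and both restrictions are local. So $\cA+\cA^*$ is weak-$*$ dense, and \eqref{eq:jensen} applies.
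\end{proof}

\paragraph{Ordered labelling.}
Following \cite{BSV,B}, call a vertex $x$ a \emph{prodigy} if it has a neighbor $\hat x\prec x$ such that $y\prec x$ for every other neighbor $y$ of $\hat x$. The labelling theorem of \cite{B} requires labels with finitely many values, and intervals whose length is exponentially small in the number of values. The following counterpart has neither restriction.

\begin{theorem}\label{th:label}
Let $A$ be a self-adjoint weighted adjacency operator of a unimodular graph $(G,o)$, with $\|A\|_\op\le K$, and let $\preceq$ be an invariant total preorder. Let $\Pi$ be an invariant set of prodigies, with an invariant choice of $\hat x$ for $x\in\Pi$. Assume that
$$
h=\dE\Big[1_{o\in\Pi}\ln\frac{2K}{|A(\hat o,o)|}\Big]<\infty .
$$
Then, for every interval $I\subset[-K,K]$,
$$
\mu_A(I)\le\dP(o\notin\Pi)+\frac{h}{\ln(4K/|I|)} .
$$
\end{theorem}

\begin{proof}
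The map $x\mapsto\hat x$ is injective, because $x$ is the strictly largest neighbor of $\hat x$. Set $W\delta_x=\delta_{\hat x}$ for $x\in\Pi$, and $W\delta_x=0$ otherwise. Then $W$ is a local partial isometry, and $E=W^*W$ is the projection onto $\ell^2(\Pi)$. Let $\lambda$ be the center of $I$, and put
$$
T=\frac1{2K}W^*(A-\lambda)E+(1-E).
$$
This is a contraction. For $x,y\in\Pi$, we have $2K\,T(x,y)=(A-\lambda)(\hat x,y)$, which vanishes unless $y=x$ or $y\prec x$. Lemma \ref{le:tri}, applied to the reversed preorder, gives $\ln\Delta(T)\ge-h$.

The projection $F=1_I(A)\wedge E$ satisfies $\tau(F)\ge\mu_A(I)-\dP(o\notin\Pi)$ and $\|TF\|_\op\le|I|/(4K)$. By \eqref{eq:minmax}, $\ln\Delta(T)\le-\tau(F)\ln(4K/|I|)$. The two bounds on $\ln\Delta(T)$ give the result.
\end{proof}

\paragraph{Tame families.}
We now prepare the elimination argument. Fix a group $\Gamma$ and a bounded open disc $D\subset\dC$. We consider maps $F:D\to\cL(\Gamma)^{\log}$, and identify two maps that agree outside a set of Lebesgue measure zero. No measurability is required. Call $F$ \emph{tame} if there is a non-zero polynomial $Q$ with
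$$
\|F(z)\|_{\log}\le\ln\frac1{|Q(z)|}\qquad\text{for almost every }z\in D.
$$
By \eqref{eq:lognorm}, the tame maps form a ring $\cT$. It contains $\Gamma$ and, since $D$ is bounded, the field $\dC(z)$. Also by \eqref{eq:lognorm}, a matrix-valued map is tame in the same sense if and only if its entries are. It follows from \eqref{eq:inv} that, for $X\in M_n(\cT)$,
\begin{equation}\label{eq:unit}
X\in GL_n(\cT)\quad\Longleftrightarrow\quad\Delta(X(z))\ge|Q(z)|\text{ a.e., for some polynomial }Q\ne0 .
\end{equation}

Let $H\le\Gamma$ be finitely generated. Let $\phi:H\to\dZ$ be a surjective homomorphism with kernel $N$, and fix $t\in H$ with $\phi(t)=1$. Let $\cR\subset\cT$ be the subring of maps with values in $\cL(N)^{\log}$. It is stable under conjugation by $t^{\pm1}$. An element of $\cR$ which is a unit of $\cT$ is a unit of $\cR$.

Let $\cR((t))$ be the ring of formal series $\sum_{k\ge k_0}r_kt^k$ with $r_k\in\cR$, multiplied by the rule $tr=(trt^{-1})t$. We view $\cR$ and $t$ diagonally inside the product ring $\cT\times\cR((t))$. The two components of an element of this ring are called its \emph{value} and its \emph{series}.

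\begin{lemma}\label{le:exp}
There is a subring $\cE\subset\cT\times\cR((t))$, containing $\cR$, $t$ and $t^{-1}$, such that for all $X\in\cE$:
\begin{enumerate}[(a)]
\item if the series of $X$ is zero, then the value of $X$ is zero;
\item if the lowest non-zero coefficient of the series of $X$ is a unit of $\cR$, then $X$ is a unit of $\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $A=A_0+A_1t$ a \emph{regular pencil} if $A_0\in GL_n(\cR)$ and $A_1\in M_n(\cR)$. Such a pencil is invertible over $\cR((t))$, by the geometric series. We check that it is invertible over $\cT$. At a fixed $z$, put
$$
C=(1+A_0A_0^*+A_1A_1^*)^{-1/2}.
$$
Then $\Delta(C)>0$, and $CA_0$, $CA_1$ are contractions in $M_n(\cL(N))$. The operator $CA_0+CA_1t\in M_n(\cL(H))$ is triangular for the preorder given by $-\phi$, with diagonal part $CA_0$. Lemma \ref{le:tri} and multiplicativity give $\Delta(A(z))\ge\Delta(A_0(z))$. By \eqref{eq:unit}, $A\in GL_n(\cT)$.

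Let $\cE_+$ be the set of elements $uA^{-1}v$ of the product ring, where $A$ is a regular pencil, $u$ is a row over $\cR$ and $v$ is a column over $\cR$. It contains $\cR$. It contains $t$, which is an entry of the inverse of $\left(\begin{smallmatrix}1&-t\\0&1\end{smallmatrix}\right)$. It is closed under addition, by taking direct sums, and under multiplication, since
$$
uA^{-1}v\cdot u'A'^{-1}v'=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}A&-vu'\\0&A'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.
$$
It is also stable under conjugation by $t^{\pm1}$. Therefore $\cE=\bigcup_{k\ge0}t^{-k}\cE_+$ is a ring. It suffices to prove (a) and (b) for $X\in\cE_+$. Absorbing $A_0^{-1}$ into $v$, we may write $X=u(1-tB)^{-1}v$ with $B\in M_n(\cR)$. The term of degree $k$ in the series of $X$ is $u(tB)^kv$.

We prove (b). We have
$$
X=uv+t\,(t^{-1}ut)B(1-tB)^{-1}v,
$$
so $X\in t\cE_+$ whenever $uv=0$. After dividing by $t$ finitely many times, we may thus assume that $uv$ is a unit of $\cR$. Then
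$$
\tilde A=\begin{pmatrix}1-tB&v\\-u&0\end{pmatrix}
$$
is a regular pencil, since its constant term has Schur complement $uv$. The Schur complement of $\tilde A$ itself is $X$. Hence $X$ is invertible, and $X^{-1}$ is the last diagonal entry of $\tilde A^{-1}$, which lies in $\cE_+$.

We prove (a). For almost every $z$, the affiliated operator $T=tB(z)$ satisfies $uT^kv=0$ for all $k\ge0$, and $1-T$ is invertible. Fix such a $z$, and pad $u$ and $v$ with zeros to make them square. Let $E\in M_n(\cL(\Gamma))$ be the infimum of the kernel projections of the operators $uT^k$, $k\ge0$. An affiliated operator $Y$ satisfies $EY=Y$ if and only if $uT^kY=0$ for all $k$. Hence
$$
Ev=v,\qquad uE=0,\qquad ETE=TE .
$$
So $(1-T)E$ is an injective operator affiliated with the finite algebra $EM_n(\cL(\Gamma))E$, and it has an inverse $Y=EYE$ there. Then $(1-T)Yv=v$, and $u(1-T)^{-1}v=uEYv=0$.
\end{proof}

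\paragraph{A division ring of tame families.}

\begin{theorem}\label{th:div}
If $\Gamma$ is locally indicable, then $\cT$ has a subring $\cD$ which contains $\dC(z)$ and $\Gamma$ and is a division ring.
\end{theorem}

\begin{proof}
\emph{Step 1: complexity.} We use an ordinal version of the complexity of \cite{DHS}. Let $\oplus$ and $\otimes$ be the natural (Hessenberg) sum and product of ordinals. They satisfy the axioms of a commutative semiring. The sum is strictly increasing in each variable, and so is the product when the other factor is non-zero. We have $\omega^\alpha\otimes\omega^\beta=\omega^{\alpha\oplus\beta}$, and the ordinals below $\omega^\alpha$ are closed under $\oplus$. Put $\Omega(\alpha)=\omega^{\omega^\alpha}$. This function is strictly increasing, $\Omega(\alpha)\ge\alpha$, and the ordinals below $\Omega(\alpha)$ are closed under both operations.

A \emph{monomial} is an element $\kappa g$ with $\kappa\in\dC(z)\setminus\{0\}$ and $g\in\Gamma$. A \emph{formula} is defined recursively as a finite, possibly empty, formal sum
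\begin{equation}\label{eq:formula}
s=\sum_{j=1}^{\ell}m_j\,s_{j,1}^{-1}\cdots s_{j,n_j}^{-1}.
\end{equation}
Here the $m_j$ are monomials, $n_j\ge0$, and the $s_{j,i}$ are previously constructed formulas whose values are units of $\cT$. A formula has an obvious value in $\cT$. Its \emph{weight} is
$$
w(s)=\bigoplus_{j=1}^\ell w_j,\qquad w_j=\bigotimes_{i=1}^{n_j}\Omega(w(s_{j,i})).
$$
Each $w_j$ is a power of $\omega$, with $w_j=1$ when $n_j=0$. Let $\cD$ be the set of values of formulas. For $F\in\cD$, the \emph{complexity} $\cx(F)$ is the least weight of a formula with value $F$. Thus $\cx(0)=0$, and monomials have complexity $1$.

Conjugating all the monomials in a formula by a fixed monomial conjugates its value and preserves its weight. So monomials can be moved to the left of a product at no cost. Expanding products, we see that $\cD$ is a ring and that
\begin{equation}\label{eq:cx}
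\cx(F+F')\le\cx(F)\oplus\cx(F'),\qquad\cx(FF')\le\cx(F)\otimes\cx(F').
\end{equation}
In particular, multiplication by a monomial on either side preserves complexity. If $F\in\cD$ is a unit of $\cT$, then $F^{-1}\in\cD$ and $\cx(F^{-1})\le\Omega(\cx(F))$. It remains to prove that every non-zero element of $\cD$ is a unit of $\cT$.

\emph{Step 2: a minimal counterexample.} Call the formula \eqref{eq:formula} \emph{pointed} if $\ell\ge1$, $m_1=1$ and all the $s_{j,i}$ are pointed. The value of a non-empty formula is a monomial times the value of a pointed formula of the same weight. Indeed, apply this inductively to the $s_{j,i}$, move the resulting monomials to the left, and factor out the first monomial. This works because conjugation preserves pointedness.

Suppose that some non-zero $F\in\cD$ is not a unit, and choose one of least complexity. After multiplying by a monomial, we may assume that $F$ is the value of a pointed formula $s^\circ$ with $w(s^\circ)=\cx(F)$. Let $H$ be generated by the finitely many group elements that occur in $s^\circ$, at any depth. If $H$ were trivial, $F$ would lie in the field $\dC(z)$. So there is a surjection $\phi:H\to\dZ$. Let $N$, $t$, $\cR$ and $\cE$ be as in Lemma \ref{le:exp}. A monomial $\kappa h$ with $h\in H$ defines the element $(\kappa ht^{-\phi(h)})t^{\phi(h)}$ of $\cE$, of degree $\phi(h)$.

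Call a formula \emph{flat} if all the group elements occurring in it lie in $N$. The value of a flat formula lies in $\cR$. Since $N\ne H$, the formula $s^\circ$ is not flat.

\emph{Step 3: expansion lowers complexity.} Let $s$ be $s^\circ$ or a formula nested in $s^\circ$, so that $s$ is pointed and $w(s)\le w(s^\circ)$. We claim:
\begin{quote}
if $s$ is not flat, then its value is the value of an element of $\cE$ whose series has all its coefficients in $\cD$, each of complexity less than $w(s)$.
\end{quote}
We argue by induction on the depth of $s$, written as in \eqref{eq:formula}.

First consider one of the formulas $r=s_{j,i}$. If $r$ is flat, the inverse of its value lies in $\cR\subset\cE$ and has complexity at most $\Omega(w(r))$. If $r$ is not flat, let $X\in\cE$ be given by the induction hypothesis. Its value is a unit, so its series is non-zero by Lemma \ref{le:exp}(a). The lowest non-zero coefficient $x_0$ has complexity less than $w(r)\le\cx(F)$, so it is a unit by the choice of $F$. By Lemma \ref{le:exp}(b), $X^{-1}\in\cE$. Now
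$$
\{Y\in\cD\cap\cR:\cx(Y)<\Omega(w(r))\}
$$
is a ring by \eqref{eq:cx}, and it is stable under conjugation by $t^{\pm1}$. It contains $x_0^{-1}$ and all the coefficients of $X$. By the geometric series, it contains all the coefficients of $X^{-1}$.

Multiplying these inverses together with $m_j$ gives $X_j\in\cE$ whose value is the $j$th term of $s$. There are two cases.
\begin{itemize}
\item Some $s_{j,i}$ is not flat. Then each coefficient of $X_j$ is a finite sum of products of complexity less than $w_j$. Since $w_j$ is a power of $\omega$, the coefficient itself has complexity less than $w_j$.
\item All the $s_{j,i}$ are flat. Then the series of $X_j$ has a single term. Its degree is that of $m_j$, and its coefficient has complexity at most $w_j$.
\end{itemize}
Fix a degree $k$. We check that, for at least one $j$, the $k$th coefficient of $X_j$ has complexity strictly less than $w_j$. This is clear if the first case occurs for some $j$. Otherwise, since $s$ is not flat, some $m_j$ has non-zero degree, whereas $m_1=1$ has degree zero. One of these two terms then has $k$th coefficient $0$. By strict monotonicity of $\oplus$, all the coefficients of $\sum_jX_j$ have complexity less than $w(s)$. This proves the claim.

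Finally, apply the claim to $s^\circ$. Since $F\ne0$, the resulting series is non-zero by Lemma \ref{le:exp}(a). Its lowest non-zero coefficient has complexity less than $\cx(F)$, so it is a unit. By Lemma \ref{le:exp}(b), $F$ is a unit, a contradiction.
\end{proof}

\section{Applications to transitive and quasi-transitive graphs}\label{sec:appl}

\subsection{Proof of Theorems \ref{th:G} and \ref{th:GI}}

It is enough to prove Theorem \ref{th:GI}. We work on the graph of Example \ref{ex:cayley}. A right-invariant total preorder on $\Gamma$ induces an invariant preorder on its vertices, through the second coordinate. Let $S^+$ be the set of maximal elements of $S$, and assume that $\ee\prec a$ for $a\in S^+$. Let $P^+$ be the part of $P$ with $g\in S^+$.

Fix $a\in S^+$ and $z\in\dC$. The operator $T=(P-z)a^{-1}$ sends vectors supported at $y\in\Gamma$ to vectors supported on the points $ga^{-1}y$, $g\in S\cup\{\ee\}$. By right-invariance, $ga^{-1}y\preceq y$, and the two are equivalent exactly when $g\in S^+$. So $T$ is triangular, with diagonal part $P^+a^{-1}$. Since $a$ is unitary, Lemma \ref{le:tri} gives
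\begin{equation}\label{eq:top}
U_{\mu_P}(z)=\ln\Delta(T)\ge\ln\Delta(P^+a^{-1}).
\end{equation}
If $a$ is leading, we can choose the preorder so that $S^+=\{a\}$. Then $P^+a^{-1}$ is multiplication by $p_a(x)$, and its determinant is $p_*$. Thus $U_{\mu_P}\ge\ln p_*$ everywhere. In particular $\mu_P$ has no atom, and the other assertions follow from \eqref{eq:pot} and \eqref{eq:littleo}. \qed

\begin{remark}
The preorder has to be total. Let $G=\langle s,u\mid s^2,u^3\rangle$ and $q=1+su+su^{-1}$. The kernel of $q$ contains $\ker(1-s)\cap\ker(1+u+u^{-1})$, whose dimension is at least $\frac12+\frac23-1=\frac16$. On $G\times G\times\langle t\rangle$, with $t$ of infinite order, the element
$$
p=(q\otimes q^*)t+(q^*\otimes q)t^{-1}
$$
vanishes on $\ker q\otimes\ker q\otimes\ell^2(\dZ)$, so $\mu_p(\{0\})\ge1/36$. However, $su$ and $su^{-1}$ generate a free semigroup. Hence the elements $gt^{-1}$, for $g\ne t$ in $\operatorname{supp}p\cup\{\ee\}$, generate a semigroup that does not contain $\ee$. So $t$ is the strict maximum of $\operatorname{supp}p\cup\{\ee\}$ for a right-invariant partial order.
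\end{remark}

\subsection{Proof of Theorem \ref{th:QI}}

Let $\Gamma_0$ be the locally indicable subgroup of index $m$. Decomposing $\Gamma$ into cosets $g\Gamma_0$ embeds $M_d(\dC[\Gamma])$ in $M_{md}(\dC[\Gamma_0])$, preserving adjoints and the normalized trace. So we may assume that $\Gamma$ is locally indicable and that $P$ has size $n=md$. Take $D=\{|z|<K+1\}$, and let $\cD$ be given by Theorem \ref{th:div}. By Gaussian elimination, every matrix in $M_n(\cD)$ has the form $VJ_rW$, where $V,W\in GL_n(\cD)$ and $J_r$ is diagonal with $r$ ones and $n-r$ zeros.

(i) Apply this to the family $z\mapsto P-z$. Since $P-z$ is invertible for non-real $z$, we have $r=n$. By \eqref{eq:unit}, there is a polynomial $Q\ne0$ with $U_{\mu_P}\ge\ln|Q|$ almost everywhere in $D$. The function $U_{\mu_P}$ is upper semicontinuous and $|Q|$ is continuous, so the inequality holds everywhere in $D$. Now use \eqref{eq:pot}.

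(ii) Apply the factorization to the constant family $P-\lambda$, and evaluate it at a point outside the exceptional null sets. We obtain $P-\lambda=VJ_rW$, with $V$ and $W$ invertible in $M_n(\cL(\Gamma))^{\log}$. Hence $\mu_P(\{\lambda\})=1-r/n$. The operator $X=W^{-1}J_rV^{-1}$ satisfies $\|X\|_{\log}<\infty$ and
$$
(P-\lambda)X(P-\lambda)=P-\lambda .
$$
Let $Y=f(P)$, where $f(x)=1/(x-\lambda)$ for $x\ne\lambda$ and $f(\lambda)=0$. Let $E$ be the projection onto $\ker(P-\lambda)^\perp$. Multiplying the last identity by $Y$ on both sides gives $EXE=Y$. Therefore
$$
\int_{x\ne\lambda}\ln\Big(1+\frac1{|x-\lambda|}\Big)d\mu_P(x)=\|Y\|_{\log}<\infty,
$$
and \eqref{eq:littleo} applies.

(iii) We may assume that $I\subset[-K,K]$ and that $L=\ln(1/|I|)$ is large and finite. Let $\lambda$ be the center of $I$. If $\lambda$ is at distance at least $e^{-\sqrt L}$ from every real root of $Q$, then $\ln(1/|Q(\lambda)|)\le C\sqrt L$, and (i) gives $\mu_P(I)=O(L^{-1/2})$. Otherwise $I\subset[\zeta-2e^{-\sqrt L},\zeta+2e^{-\sqrt L}]$ for one of the finitely many real roots $\zeta$. Then (ii), applied at $\zeta$, gives $\mu_P^c(I)=O(L^{-1/2})$. \qed

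\begin{remark}
Theorem \ref{th:QI} has no analogue for general random arrays. Attach to each vertex $x$ of the unweighted line $\dZ$ a pendant edge with weight $w_x\in(0,1]$, the weights being independent and identically distributed. Every eigenspace has linear dimension at most two, so the density of states has no atom. Applying \eqref{eq:minmax} to the pendant vertices with $w_x\le\epsilon$ gives $\mu_P([-\epsilon,\epsilon])\ge\frac12\dP(w_0\le\epsilon)$, which can tend to $0$ arbitrarily slowly. This example satisfies the hypotheses of \cite[Theorem 3]{B}, so the regularity assertion there needs a further assumption. We have not used that theorem.
\end{remark}

\subsection{Proof of Theorem \ref{th:sharp}}

As in \cite{Gr}, small eigenvalues will come from long chains. Let $\Gamma_0$ be a group and $B\in\dC[\Gamma_0]$. We say that a projection $E\in\cL(\Gamma_0)$ \emph{starts a chain of length $m$} for $B$ if:
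\begin{itemize}
\item $B^{m+1}E=0$;
\item $\|B^mf\|\ge\|f\|$ for all $f$ in the range of $E$;
\item the range of $B^mE$ is orthogonal to the range of $B^jE$ for $0\le j<m$.
\end{itemize}

\begin{lemma}\label{le:chain}
Let $\Gamma=\Gamma_0\times\langle t\rangle$ with $t$ of infinite order, and let $R\ge3$. Put $q=t+t^{-1}-RB$ and $p=q^*q$. Then $(\Gamma,\operatorname{supp}p)$ is $(t^2,2)$-indicable and $p_{t^2}=1$. If $E$ starts a chain of length $m$ for $B$, then
$$
\mu_p\big([0,4(2/R)^{2m}]\big)\ge\tau(E).
$$
\end{lemma}

\begin{proof}
The first assertion holds because $p-t^2$ has degree at most $1$ in $t$. The element $\Theta=t+t^{-1}$ is central and has norm $2$. Put $X=\sum_{j=0}^m\Theta^{m-j}(RB)^jE$, so that $qX=\Theta^{m+1}E$. Let $f\in\ell^2(\Gamma)$ be in the range of $E$. The last term of $Xf$ is orthogonal to the others, so $\|Xf\|\ge R^m\|f\|$. On the other hand, $\|qXf\|\le2^{m+1}\|f\|$. Hence the range projection $F$ of $X$ satisfies $\tau(F)=\tau(E)$ and $\|qF\|_\op\le2(2/R)^m$. We conclude by \eqref{eq:minmax}.
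\end{proof}

\paragraph{The optimal constant.}
Let $n$ be a prime. Consider a group with elements $x,c,y$ such that
\begin{equation}\label{eq:heis}
\langle x,c\rangle\cong(\dZ/n\dZ)^2,\qquad y^{-1}cy=c,\qquad y^{-1}xy=xc .
\end{equation}
One such group is the semidirect product $(\dZ/n\dZ)^2\rtimes\dZ$. For $j\in\dZ/n\dZ$, let $E_j$ be the projection onto $\ker(x-c^j)\cap\ker(1-c)^\perp$. These projections are mutually orthogonal and have trace $(n-1)/n^2$. Moreover, $y$ maps the range of $E_j$ onto that of $E_{j+1}$. For $J=y(1-x)$, it follows that
$$
J^jE_1=y^j\prod_{i=1}^j(1-c^i)\,E_1,
$$
and the range of this operator lies in that of $E_{j+1}$. Every $n$th root of unity $\zeta\ne1$ satisfies $\prod_{i=1}^{n-1}(1-\zeta^i)=n$. Hence $J^{n-1}E_1=ny^{n-1}E_1$ and $J^nE_1=0$. So $E_1$ starts a chain of length $n-1$ for $J$.

Apply Lemma \ref{le:chain} with $B=J$ and an integer $R\ge3$. Put
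$$
\epsilon(n)=4(2/R)^{2(n-1)},\qquad I=[0,\epsilon(n)].
$$
We have $1\le K=\|p\|_\op\le4(R+1)^2$, and $I\subset[-K,K]$ for large $n$. The ratio of $\mu_p(I)$ to the right-hand side of \eqref{eq:main} is at least
$$
\frac{(n-1)^2}{n^2}\cdot\frac{2\ln(R/2)}{\ln(8(R+1)^2)} .
$$
This tends to $1$ as $n,R\to\infty$, which proves (i).

\paragraph{One group for infinitely many primes.}
Let $(n_k)_{k\ge1}$ be primes, to be chosen at the end. Let
$$
C=\Big(\bigoplus_{k\ge1}\langle x_k,c_k\rangle\Big)\rtimes\langle y\rangle,
$$
where $y$ has infinite order and each triple $x_k,c_k,y$ satisfies \eqref{eq:heis} with $n=n_k$. Put $J_k=y(1-x_k)$, and write $E^{(k)}$ for the corresponding projection $E_1$.

We embed $C$ in a finitely generated group by the method of Higman, Neumann and Neumann. Form the free product of $C$ with the free group on $f_0,f_1,\dots$, and set $x_0=\ee$. Each of the families $(x_kf_k)_{k\ge0}$ and $(f_k)_{k\ge0}$ freely generates a subgroup. Two HNN extensions therefore give a group $G\supset C$ with elements $\alpha,\beta$ such that $\alpha^{-1}x_kf_k\alpha=x_{k+1}f_{k+1}$ and $\beta^{-1}f_k\beta=f_{k+1}$. With $u=f_0$, we get
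\begin{equation}\label{eq:word}
x_k=\alpha^{-k}u\,\alpha^k\,\beta^{-k}u^{-1}\beta^k .
\end{equation}
In particular, $G$ is generated by $u,y,\alpha,\beta$.

The exponent $k$ will be supplied by the lamplighter group $\Lambda=(\dZ/2\dZ)\wr\dZ$, through the decomposition used in \cite{DS}. Let $\chi_j=(1+l_j)/2$, where $l_j$ is the lamp at $j\in\dZ$. Let $\sigma$ be the shift, with $\sigma\chi_j\sigma^{-1}=\chi_{j-1}$, and put $W=\sigma\chi_0$. For a given $k\ge1$, set
$$
\pi_0=(1-\chi_{-1})\chi_0\cdots\chi_{k-1}(1-\chi_k),\qquad\pi_j=\sigma^j\pi_0\sigma^{-j}\quad(0\le j\le k).
$$
These are mutually orthogonal projections of trace $2^{-k-2}$. For $j<k$, the operator $W$ maps the range of $\pi_j$ isometrically onto that of $\pi_{j+1}$, with inverse $W^*$. Also, $W\pi_k=W^*\pi_0=0$.

We now define an operator which does not depend on $k$ and spells out \eqref{eq:word}. For $g\in G$, write $[g]=\operatorname{diag}(g,1)\in M_2(\dZ[G])$. Set
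\begin{align*}
(W_0,W_1,W_2,W_3)&=(W,\ W^*,\ W,\ W^*),\\
(g_0,g_1,g_2,g_3)&=([\beta],\ [\beta^{-1}],\ [\alpha],\ [\alpha^{-1}]),\\
(h_0,h_1,h_2,h_3)&=\Big([u^{-1}],\ 1,\ [u],\ \begin{pmatrix}-y&y\\-y&y\end{pmatrix}\Big).
\end{align*}
With matrix units $\mathbf e_{i,j}$ indexed by $\dZ/4\dZ$, let
$$
B=\sum_{i\in\dZ/4\dZ}\Big(W_i\otimes g_i\otimes\mathbf e_{i,i}+(1-W_i^*W_i)\otimes h_i\otimes\mathbf e_{i+1,i}\Big)\in M_8(\dQ[\Lambda\times G]).
$$

Fix $k$, and let $\mathcal H_{i,j}$ be the range of $\pi_j\otimes1\otimes\mathbf e_{i,i}$. These $\ell=4(k+1)$ subspaces are mutually orthogonal. Exactly one summand of $B$ acts on each of them, and $B$ maps each into the next along the cycle
$$
\mathcal H_{0,0},\dots,\mathcal H_{0,k},\quad
\mathcal H_{1,k},\dots,\mathcal H_{1,0},\quad
\mathcal H_{2,0},\dots,\mathcal H_{2,k},\quad
\mathcal H_{3,k},\dots,\mathcal H_{3,0}.
$$
Every step is isometric, except the last one from $\mathcal H_{3,0}$ back to $\mathcal H_{0,0}$. By \eqref{eq:word}, the operator $B^\ell$ acts on $\mathcal H_{0,0}$, in the middle tensor factor, by
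$$
h_3g_3^k\,h_2g_2^k\,h_1g_1^k\,h_0g_0^k=h_3[x_k].
$$
This matrix sends $(\xi,\xi)$ to $(J_k\xi,J_k\xi)$. Consider the projection
$$
F_k=\pi_0\otimes\frac12\begin{pmatrix}E^{(k)}&E^{(k)}\\E^{(k)}&E^{(k)}\end{pmatrix}\otimes\mathbf e_{0,0}.
$$
It starts a chain of length $n_k-1$ for $B^\ell$. We claim that it starts a chain of length $m=\ell n_k-1$ for $B$. The first two conditions hold because $B^m=B^{\ell-1}(B^\ell)^{n_k-1}$ and $B^{\ell-1}$ is isometric on $\mathcal H_{0,0}$. The same isometry gives the third condition when $j\equiv m\pmod\ell$. For the other $j$, the two ranges lie in different subspaces of the cycle.

It remains to turn $B$ into a scalar element. Let $\Sigma$ be the dihedral group of order $8$. Its representation by signed permutation matrices identifies $M_2(\dQ)$, as a $*$-algebra, with a direct summand of $\dQ[\Sigma]$. Rank-one projections of this summand have trace $1/4$. So we may regard $B$ as an element of $\dQ[\Gamma_0]$, where $\Gamma_0=\Lambda\times G\times\Sigma^3$ is finitely generated. In $\cL(\Gamma_0)$,
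$$
\tau(F_k)=2^{-k-8}\,\frac{n_k-1}{n_k^2}.
$$
Choose an integer $R\ge3$ with $RB\in\dZ[\Gamma_0]$. The formula for $B$ does not involve the primes $n_k$, so $R$ can be chosen independently of them.

Let $p\in\dZ[\Gamma_0\times\dZ]$ be given by Lemma \ref{le:chain}, and put $\epsilon_k=\epsilon(n_k)$. By Theorem \ref{th:G}, $\mu_p$ has no atom. Since $m\ge n_k-1$, the lemma gives, whenever $\epsilon_k<1$,
$$
\mu_p((0,\epsilon_k))\ln\frac1{\epsilon_k}\ \ge\ 2^{-k-8}\,\frac{n_k-1}{n_k^2}\Big(2(n_k-1)\ln\frac R2-\ln4\Big).
$$
The right-hand side depends only on $k$ and $n_k$. For fixed $k$, it tends to $2^{-k-7}\ln(R/2)>0$ as $n_k\to\infty$, while $\psi(\epsilon(n_k))\to0$. We choose each $n_k\ge k$ so large that $\epsilon_k<1$ and the right-hand side exceeds $\psi(\epsilon_k)$. This proves (ii). \qed

\end{document}
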